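\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{brarule}{Branching Rule}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Enumerating Minimal Connected Dominating Sets in Time $\Oh(1.89^n)$ and with Subexponential Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Enumerating Minimal Connected Dominating Sets}
\institute{}
\maketitle

\begin{abstract}
Abu-Khzam, Fernau, Gras, Liedloff and Mann showed that the minimal connected dominating sets of a graph of order~$n$ can be enumerated in time $\Oh(1.9896^n)$ and polynomial space. We improve this in two ways. First, we prove that there are only $\Oh(1.89^n)$ such sets. The proof uses a measure with two weights and looks two steps ahead in the branching. Second, we enumerate these sets with delay $2^{\Oh(\sqrt n\log n)}$ and polynomial space. The total running time is therefore $\Oh(1.89^n)$, and on every graph it exceeds the number of solutions by a subexponential factor only. In particular, the base of its worst-case running time is the smallest that any enumeration algorithm can have.
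\end{abstract}

\section{Introduction}

An enumeration algorithm can be judged by its total running time as a function of the input size, which is the \emph{input-sensitive} view. It can also be judged by the time it spends per solution, which is the \emph{output-sensitive} view. For maximal independent sets the two views fit together well: there are at most $3^{n/3}$ of them~\cite{MM65}, and they can be listed in polynomial time per solution~\cite{LLR80}. For minimal connected dominating sets, much less is known on either side.

On the input-sensitive side, it was long open whether testing all $2^n$ vertex sets can be avoided, although faster algorithms existed for minimal dominating sets~\cite{FGPS08} and for finding one smallest connected dominating set~\cite{FGK08}. Lokshtanov, Pilipczuk and Saurabh~\cite{LPS18} obtained time $2^{(1-\epsilon)n}n^{\Oh(1)}$ with $\epsilon$ about $10^{-50}$. Abu-Khzam, Fernau, Gras, Liedloff and Mann~\cite{AFGLM22} reached $\Oh(1.9896^n)$, and $\Oh(1.9767^n)$ on 2-degenerate graphs. To our knowledge these are the best published bounds, both on the time and on the number of solutions. Graphs with $\Omega(1.4890^n)$ solutions are given in~\cite{Abu21,AFGLM22}, improving on~\cite{GHK16}.

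On the output-sensitive side, polynomial delay would carry over to the enumeration of minimal hypergraph transversals~\cite{KLMN14,AFGLM22}, which is a long-standing open problem. Kobayashi \emph{et al.}~\cite{KKMMO23} achieve polynomial delay on graphs of bounded degree. For general graphs, the hardness of the associated extension problem is presented in~\cite{AFGLM22} as an obstacle even to subexponential delay.

In this paper, we lower the bound on the number of solutions to $\Oh(1.89^n)$, and we give an algorithm with subexponential delay that never solves the extension problem. Hence every upper bound on the number of solutions, present or future, is also a bound on the running time, up to a factor $2^{o(n)}$.

Our counting argument is a measure-and-conquer analysis~\cite{FGK09}. As in~\cite{FGK08,AFGLM22}, we grow the solution from one vertex and use that a chosen vertex needs a private neighbor or a chosen successor. We add a contraction, which lets us choose vertices far from the growing part, and a trade-off between two ways in which a vertex can help its predecessor. Our algorithm combines the container method of Kleitman and Winston~\cite{KW82}, the sequential method of Lawler, Lenstra and Rinnooy Kan~\cite{LLR80}, and the geometric amortization of Capelli and Strozecki~\cite{CS21}. Repairing a solution with few vertices is also the idea behind the bounded-degree algorithm of~\cite{KKMMO23}.

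\section{Definitions and Summary of the Results}

All graphs are finite, simple and undirected, and $n$ is the order of the input graph $G=(V,E)$. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of~$v$, and $N[S]=\bigcup_{v\in S}N[v]$. A set $D$ is a \emph{connected dominating set}, or CDS, if $N[D]=V$ and $G[D]$ is connected. Every superset of a CDS is a CDS. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ by $X+v$ and $X-v$. The \emph{delay} of an algorithm is the longest time spent before the first output, between two outputs, or after the last output.

Let $M(n)$ be the maximum number of inclusion-wise minimal CDS in a graph of order~$n$, and let $\gamma=\limsup_n M(n)^{1/n}$.

\begin{theorem}\label{thm:count}
There is a constant $c<1.89$ such that $M(n)\le n\,c^n$ for all~$n$.
\end{theorem}

\begin{theorem}\label{thm:delay}
The minimal CDS of a graph can be enumerated with delay $2^{\Oh(\sqrt n\log n)}$ and polynomial space.
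\end{theorem}

\begin{corollary}
The minimal CDS of a graph can be enumerated in polynomial space and time $\gamma^{n+o(n)}$, and in particular in time $\Oh(1.89^n)$. No enumeration algorithm runs in time $\Oh(c^n)$ with $c<\gamma$.
\end{corollary}

\begin{proof}
The algorithm of Theorem~\ref{thm:delay} takes time at most $(M(n)+1)2^{o(n)}$, and $\gamma<1.89$ by Theorem~\ref{thm:count}. Any algorithm has to print $M(n)$ sets on some input of order~$n$.
\qed\end{proof}

Sections~\ref{sec:inst} and~\ref{sec:ahead} prove Theorem~\ref{thm:count}. Section~\ref{sec:delay} proves Theorem~\ref{thm:delay} and can be read independently.

\section{Instances and a first branching rule}\label{sec:inst}

An \emph{instance} is a graph $H$ whose vertices are partitioned into sets $A,U,B$. One should think of $A$ as the undecided vertices adjacent to the part of the solution grown so far, of $U$ as the other undecided vertices, and of $B$ as rejected vertices that still have to be dominated. The vertices of $A\cup U$ are \emph{free}, and those of $U\cup B$ are \emph{open}. The \emph{candidates} of an open vertex are its free neighbors.

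A set $X$ of free vertices is \emph{feasible} if every open vertex has a candidate in~$X$ and every component of $H[X]$ meets~$A$. A \emph{solution} is an inclusion-wise minimal feasible set, and $f(H)$ is the number of solutions. Our measure is
\[
\mu(H)=\alpha^{|A|+|U|}\,\beta^{|U|+|B|},\qquad \alpha=1.68,\quad \beta=9/8,\quad\text{so that }\alpha\beta=1.89 .
\]
We put $\theta=1/\alpha$, $\rho=1/\beta$, $h=\theta+\theta^2$, $\sigma_0=0$, $\sigma_1=\theta\rho$ and $\sigma_2=h\rho$. To six decimals,
\[
\begin{array}{llll}
\theta=0.595238,\quad&\theta^2=0.354308,\quad&\theta^3=0.210898,\quad&\theta^4=0.125534,\\
\rho=0.888889,&\rho^2=0.790123,&\rho^3=0.702332,&\rho^4=0.624295,\\
h=0.949546,&\sigma_1=0.529101,&\sigma_2=0.844041.&
\end{array}
\]

\begin{proposition}\label{prop:main}
Every instance satisfies $f(H)\le\mu(H)$.
\end{proposition}

We use two operations on a free vertex~$v$.
\begin{itemize}
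\item \emph{Discarding} $v$ gives the instance $H^{-v}$. If $v\in A$, delete it. If $v\in U$, move it to~$B$. We write $H^{-Z}$ for the result of discarding all vertices of~$Z$.
\item \emph{Selecting} $v$ gives the instance $H^{+v}$. First delete the neighbors of $v$ in~$B$. If $v\in A$, move its neighbors in $U$ to $A$ and delete~$v$. If $v\in U$, make its free neighbors pairwise adjacent and move $v$ to~$B$.
\end{itemize}
Discarding multiplies the measure by~$\theta$. Selecting multiplies it by $\theta\rho^j$, where $j$ is the number of open neighbors of $v$ if $v\in A$, and the number of its neighbors in $B$ if $v\in U$. A vertex that is already in $B$ never gains a candidate.

\begin{lemma}\label{lem:ops}
The solutions of $H$ that avoid $v$ are the solutions of $H^{-v}$. If $X$ is a solution of $H$ containing~$v$, then $X-v$ is a solution of $H^{+v}$.
\end{lemma}

\begin{proof}
Let $Y$ be a set of free vertices with $v\notin Y$. Clearly, $Y$ is feasible for $H$ if and only if it is feasible for $H^{-v}$. It remains to show that $Y+v$ is feasible for $H$ if and only if $Y$ is feasible for $H^{+v}$. For $v\in A$ this follows directly from the definitions.

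Let $v\in U$. Both conditions require that $Y$ contain a neighbor $y$ of~$v$, so assume that it does. The new edges are shortcuts of paths through~$v$. Hence the components of $H^{+v}[Y]$ are those of $H[Y+v]$ with $v$ removed, and the two connectivity conditions agree. Assume that they hold. Open vertices not adjacent to $v$ keep their candidates. Neighbors of $v$ in $B$ are dominated by $v$ in~$H$ and are absent from~$H^{+v}$. A neighbor $w\in U$ of $v$ is dominated by $v$ in~$H$. In $H^{+v}$ it is dominated by $y$ if $w\neq y$, and if $w=y$ it has a neighbor in $Y$ because its component meets~$A$.
\qed\end{proof}

We prove Proposition~\ref{prop:main} by induction on the number $m$ of free vertices; the case $m=0$ is trivial. \emph{Until the end of Section~\ref{sec:ahead}, we assume it for fewer than $m$ free vertices, and all instances have at most $m$ free vertices.} The \emph{factor} of a branch is the ratio by which it changes the measure. If the branches cover all solutions and each decides at least one vertex, then $f(H)/\mu(H)$ is at most the sum of their factors.

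\begin{brarule}\label{rule:small}
Suppose that every solution meets $\{a,a'\}$. Then branch as follows.
\begin{enumerate}
\item Select $a$.
\item Discard $a$ and select $a'$.
\end{enumerate}
If every solution contains~$a$, only the first branch is taken.
\end{brarule}

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item[(a)] If every solution meets each of $t\ge1$ disjoint sets of at most two free vertices, then $f(H)\le h^t\mu(H)$.
\item[(b)] Let $z_1,\dots,z_t\in B$ with $1\le t\le3$. Let $K_1,\dots,K_t$ be pairwise incomparable sets of size at most two such that $K_j$ contains all candidates of~$z_j$. Then $f(H)\le\mu(H)\prod_j\sigma_{|K_j|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factors of Branching Rule~\ref{rule:small} add up to at most $h<1$, and to at most $\theta$ for a singleton. This gives~(a).

For (b), apply the rule to the candidates of each $z_j$ that is still present, dropping a branch when some $z_j$ has no candidate left. All $z_j$ get deleted, which contributes~$\rho^t$. It remains to add up the powers of~$\theta$. A set $K_j$ of size one is disjoint from the other sets and contributes~$\theta$. Consider the $t'\le3$ vertices $z_j$ with $|K_j|=2$. If their candidate sets are disjoint pairs, they contribute~$h^{t'}$. If one of them has a single candidate, we start with it and get at most $\theta\le h^3$. Otherwise two of the candidate sets are $\{a,a'\}$ and $\{a,a''\}$ with $a'\ne a''$. We then start by selecting~$a$, or by discarding $a$ and selecting $a'$ and~$a''$, and get at most $\theta+\theta^3\le h^3$.
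\qed\end{proof}

An instance is \emph{reduced} if every open vertex has at least three candidates. By Lemma~\ref{lem:small}(a), the induction step holds for instances that are not reduced.

\section{Looking two steps ahead}\label{sec:ahead}

Let $x\in A$. Its \emph{children} are its open neighbors. Let $d=d(x)$ be their number, and let $u=u(x)$ be the number of those in~$U$. The \emph{outer set} $Q(w)$ of a child $w$ consists of the candidates of $w$ other than $x$ and the children of~$x$. For each inclusion-wise minimal outer set, we fix one child with this outer set and call it a \emph{representative}. The \emph{rank} $r(w)$ is $\min\{|Q(w)|,3\}$ for a representative and $3$ for every other child.

We attach three numbers to~$x$:
\[
i(x)=\frac{\#\{\text{solutions containing }x\}}{\theta\,\mu(H)},\qquad
o(x)=\frac{f(H^{-x})}{\mu(H^{-x})},\qquad
p(x)=\max_Z\frac{f(H^{-Z})}{\mu(H^{-Z})}.
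\]
Here $Z$ ranges over the sets of free vertices that contain $x$ and all its children in~$U$. We have
\begin{equation}\label{eq:basic}
f(H)=\theta\bigl(i(x)+o(x)\bigr)\mu(H),\qquad i(x)\le\rho^d,\qquad o(x)\le1,\qquad p(x)\le1 .
\end{equation}
Our goal is thus $i(x)+o(x)\le\alpha$. In $H^{-Z}$, each child $w$ lies in $B$ and has all its candidates in~$Q(w)$. So Lemma~\ref{lem:small}(b) gives
\begin{equation}\label{eq:p}
p(x)\le\prod_w\sigma_{r(w)}\quad\text{for any choice of at most three children of rank at most 2.}
\end{equation}

List the children in $U$ as $w_1,\dots,w_u$ by nondecreasing rank. Put $H_0=H^{+x}$ and $H_j=H_{j-1}^{-w_j}$.

\begin{brarule}\label{rule:main}
Let $x\in A$. Then branch as follows.
\begin{enumerate}
\item Discard $x$.
\item For each $j\le u$: select $x$, discard $w_1,\dots,w_{j-1}$ and select $w_j$.
\item For each representative $w$: select $x$ and discard $w_1,\dots,w_u$ and $Q(w)$.
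\end{enumerate}
\end{brarule}

The vertex $w_j$ lies in the set $A$ of $H_{j-1}$. Let $i_j$, $p_j$ and $u(w_j)$ be its values in that instance. Its children in $U$ belong to $Q(w_j)$, so
\begin{equation}\label{eq:u}
u(w_j)\le|Q(w_j)| .
\end{equation}
Put $L(w_j)=\theta^{r(w_j)}p_j$, and $L(w)=\theta^{r(w)}$ for a child $w\in B$.

\begin{lemma}\label{lem:rec}
Branching Rule~\ref{rule:main} covers all solutions, and $i(x)\le\rho^d\,\Phi$, where
\[
\Phi=\sum_{j=1}^u\theta^j i_j+\theta^u\sum_{w\text{ child of }x}L(w).
\]
If a child $w^*$ has rank~$1$, then for every other child $w$ we may replace $L(w)$ by $\min\{L(w),\theta^{r(w)+1}\}$.
\end{lemma}

\begin{proof}
Let $X$ be a solution that contains $x$ but none of its children. Every component of $H[X-x]$ meets~$A$. By minimality, some open vertex has $x$ as its only candidate in~$X$. This vertex is a child whose outer set avoids~$X$, so the outer set of some representative avoids~$X$. Thus the rule covers all solutions.

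The $j$th branch of the second kind has at most $\theta^ji_j\,\mu(H_0)$ solutions. The branch of a representative $w$ has at most $L(w)\mu(H_u)$ solutions. For $w\in B$ this is the induction hypothesis, and for $w=w_j$ it is the definition of~$p_j$. Since $\mu(H_u)=\theta^u\mu(H_0)$ and $\mu(H_0)=\theta\rho^d\mu(H)$, the first bound follows.

Now let $Q(w^*)=\{y\}$. In the branch of another representative~$w$, we only need to count solutions that contain~$y$. As $y\notin Q(w)$, selecting $y$ shows that there are at most $\theta^{r(w)+1}\mu(H_u)$ of them.
\qed\end{proof}

The child $w_j$ enters $\Phi$ twice, through $i_j$ and through $p_j$. The point of the next lemma is that these two numbers cannot both be large.

Call $x$ \emph{exceptional} if it has exactly one child and is the only candidate of that child. Call $x$ \emph{blocked} if it has a child of rank~$0$, or if some $w_j$ is exceptional in~$H_{j-1}$. If $x$ is blocked, then some open vertex has all its candidates in $\{x,w_1,\dots,w_u\}$, and so $p(x)=0$. In a reduced instance, a blocked vertex therefore has $u\ge2$ and $d\ge3$.

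We assign a \emph{type} to every non-exceptional $x\in A$. A blocked vertex has type~7 if $d=2$, and type~4 otherwise. For the other vertices, the type depends on the ranks of the children.
\begin{itemize}
\item Type 1: all ranks are $3$.
\item Type 2: the ranks are $(2)$, $(2,3)$ or $(2,3,3)$, or $d\ge4$ and some rank is below~$3$.
\item Type 3: the ranks are $(2,2)$ or $(2,2,3)$.
\item Type 4: the ranks are $(1)$, $(1,3)$ or $(2,2,2)$, or $d=3$ and some rank is~$1$.
\item Type 5: the ranks are $(1,2)$.
\item Type 6: the ranks are $(1,1)$.
\end{itemize}
Type~7 does not occur in a reduced instance.

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|c|ccc}
Type & $p(x)$ & $i(x)$ if $u\le1$ & $i(x)$ if $u=2$ & $i(x)$ if $u\ge3$\\\hline
1 & 1 & 0.570 & 0.620 & 0.660\\
2 & 0.845 & 0.625 & 0.640 & 0.660\\
3 & 0.713 & 0.665 & 0.680 & 0.703\\
4 & 0.602 & 0.703 & 0.703 & 0.703\\
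5 & 0.447 & 0.711 & 0.711 & --\\
6 & 0.280 & 0.751 & 0.732 & --\\
7 & 0 & 0.791 & 0.791 & --
\end{tabular}
\smallskip
\caption{Upper bounds for a non-exceptional vertex $x\in A$.}\label{tab:types}
\end{table}

\begin{lemma}\label{lem:types}
In every instance, reduced or not, each non-exceptional $x\in A$ obeys the bounds of Table~\ref{tab:types}.
\end{lemma}

Before the proof, we record some consequences. Write $\hat p=\min\{p,\theta\}$. Going through the seven rows shows that a vertex obeying the table satisfies
\begin{align}
i+\theta^2p&\le0.925, & i+\theta\hat p&\le1.058 &&\text{if }u\le1,\label{eq:c1}\\
i+\theta^3p&\le0.831, & i+\theta^2\hat p&\le0.914 &&\text{if }u\le2,\label{eq:c2}\\
i+\theta^4p&\le0.793, & i+\theta^3\hat p&\le0.829 &&\text{for every }u.\label{eq:c3}
\end{align}
Put $e_1=0.571$, $e_2=0.621$ and $e_3=0.668$. Suppose that $w_j$ obeys the table in $H_{j-1}$ and has rank $r\ge1$. Then \eqref{eq:u}, the left-hand inequalities above and $p_j\le1$ give
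\begin{equation}\label{eq:e}
i_j+\theta^sL(w_j)\le e_r+\theta^{r+s}\qquad\text{for }s\in\{0,1\}.
\end{equation}

\begin{proof}[of Lemma~\ref{lem:types}]
The bounds on $p(x)$ follow from~\eqref{eq:p}. For $i(x)$ we use induction on the number of free vertices.

Let $x$ be blocked. If $d\ge2$, then $i(x)\le\rho^d$ suffices. If $d=1$, then $w_1$ is exceptional, so $p_1=0$ and $i(x)\le\theta\rho^2<0.703$.

Now let $x$ not be blocked, so that all $w_j$ obey the table. If $d=0$, then $i(x)=0$. The bound $i(x)\le\rho^d$ settles $d\ge5$. It also settles $d=4$ unless $x$ has type~1 and $u\le2$, and it settles $d=3$ if $x$ has type~4, or type~3 with $u=3$. Three cases remain.

\smallskip\noindent\underline{Case 1}: $d=u=3$ and the type is 1 or~2. Here $r(w_1)\ge2$ and $r(w_2)=r(w_3)=3$. By \eqref{eq:c3} and~\eqref{eq:e},
\[
i(x)\le\rho^3\bigl(0.793\,\theta+0.793\,\theta^2+\theta^3(e_3+\theta^3)\bigr)<0.660 .
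\]

\noindent\underline{Case 2}: $u\le2$ and the type is at most~4. Let $T=\sum_w\theta^{r(w)}$, summed over all children. Lemma~\ref{lem:rec} and~\eqref{eq:e} give
\begin{equation}\label{eq:two}
i(x)\le\rho^d\Bigl(\sum_{j=1}^u\theta^je_{r(w_j)}+\theta^uT\Bigr).
\end{equation}
Table~\ref{tab:values} lists the values of the right-hand side for all remaining rank patterns. Except when $d=u=2$, we have replaced each $e_r$ by the largest value~$e_3$. The value for $u=0$ is below that for $u=1$, because $T<0.92$ throughout. Every entry is within the bound claimed in Table~\ref{tab:types}.

\smallskip\noindent\underline{Case 3}: the type is 5 or~6, so $d=2$. For type~5 with $u=2$, \eqref{eq:two} gives $\Phi\le\theta e_1+\theta^2e_2+\theta^2h<0.897$. Otherwise we use the second part of Lemma~\ref{lem:rec}, where $w^*$ is a child of rank~$1$, namely $w_1$ whenever $r(w_1)=1$. With \eqref{eq:c1}, \eqref{eq:c2} and~\eqref{eq:e}, we get the following bounds on~$\Phi$.
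\[
\begin{array}{l|l|l}
\text{ranks of the children in }U\ &\ \text{type 5}&\ \text{type 6}\\\hline
\text{none}&\ \theta+\theta^3<0.807&\ \theta+\theta^2<0.950\\
(1)&\ \theta(e_1+\theta+\theta^3)<0.820\ &\ \theta(e_1+\theta+\theta^2)<0.906\\
(2)&\ \theta(0.914+\theta)<0.899&\ \text{--}\\
(1,1)&\ \text{--}&\ 0.925\,\theta+1.058\,\theta^2<0.926
\end{array}
\]
As $0.899\rho^2<0.711$, $0.950\rho^2<0.751$ and $0.926\rho^2<0.732$, the lemma follows.
\qed\end{proof}

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|l|cc||c|l|cc}
Type & Ranks & $u\le1$ & $u=2$ & Type & Ranks & $u\le1$ & $u=2$\\\hline
1 & $(3)$ & 0.466 & -- & 2 & $(2,3,3)$ & 0.604 & 0.639\\
1 & $(3,3)$ & 0.513 & 0.620 & 3 & $(2,2)$ & 0.648 & 0.665\\
1 & $(3,3,3)$ & 0.544 & 0.603 & 3 & $(2,2,3)$ & 0.664 & 0.675\\
1 & $(3,3,3,3)$ & 0.562 & 0.583 & 4 & $(1)$ & 0.669 & --\\
2 & $(2)$ & 0.541 & -- & 4 & $(1,3)$ & 0.694 & 0.682\\
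2 & $(2,3)$ & 0.580 & 0.638 & & & &
\end{tabular}
\smallskip
\caption{The right-hand side of~\eqref{eq:two}, rounded up.}\label{tab:values}
\end{table}

Vertices with few children in $U$ leave some room, which we shall pass on to their predecessors.

\begin{lemma}\label{lem:slack}
If $H$ is reduced and $x\in A$ has $u(x)\le1$, then $i(x)+o(x)\le1.625$.
\end{lemma}

\begin{proof}
The vertex $x$ is neither exceptional nor blocked. For types 1 and~2, the claim follows from $o(x)\le1$. A child in $U$ has rank at least~$2$, since $H$ is reduced and $u\le1$. So in types 3 to~6 there is a child $z\in B$ of rank at most~$2$.

We claim that $o(x)\le\theta(\rho+p(x))$. If $u=0$, this follows from $o(x)\le p(x)$. If $u=1$, branch on $w_1$ in~$H^{-x}$. Discarding $w_1$ contributes at most $\theta p(x)$. Selecting $w_1$ either deletes $z$ or leaves it with at most two candidates, so by Lemma~\ref{lem:small}(b) it contributes at most~$\theta\rho$.

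For types $3,4,5,6$, Table~\ref{tab:types} now bounds $i(x)+o(x)$ by $1.619$, $1.591$, $1.507$ and $1.447$, respectively.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:main}]
We may assume that $H$ is reduced. If $A=\emptyset$, then only the empty set can be feasible and $f(H)\le1\le\mu(H)$. Otherwise take any $x\in A$. We show that $i(x)+o(x)\le1.68$. This follows from~\eqref{eq:basic} if $d\ge4$, and from Lemma~\ref{lem:slack} if $u\le1$.

\smallskip\noindent\underline{Case 1}: $d=u=2$. Then $x$ is not blocked. For types 1 to~3 we have $i(x)\le0.68$. For types 4 and~5, a child of rank~$1$ has two candidates in $H^{-x}$, so $i(x)+o(x)\le0.711+h<1.68$. For type~6, the two children have disjoint pairs of candidates in $H^{-x}$, so $i(x)+o(x)\le0.732+h^2<1.68$.

\smallskip\noindent\underline{Case 2}: $d=3$ and $u\ge2$. If some child has only three candidates, then $i(x)+o(x)\le\rho^3+h<1.68$. So assume that every child has at least four candidates. Then no outer set is empty. Note that $0.968\rho^3<0.68$, so we are done whenever $\Phi\le0.968$.

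The instance $H_0$ is reduced. If some $w_j$ has $u(w_j)\le1$, then Lemma~\ref{lem:slack}, applied to $w_j$ in~$H_0$, gives $f(H_0)\le1.625\,\theta\mu(H_0)<0.968\,\mu(H_0)$. Hence $i(x)<0.68$. So assume that $u(w_j)\ge2$ for all~$j$. Then no $w_j$ is exceptional, and $|Q(w_j)|\ge2$. By~\eqref{eq:e},
\[
i_j+\theta L(w_j)\le0.832\qquad\text{and}\qquad i_j+L(w_j)\le0.976 .
\]
Moreover, $w_1$ does not have type~7 in~$H_0$, and $u(w_1)=2$ if $r(w_1)=2$. So rows 1 to~6 of the last two columns of Table~\ref{tab:types} give
\[
i_1+\theta^2L(w_1)\le0.779\qquad\text{and}\qquad i_1+\theta^4\hat p_1\le0.778 .
\]

\noindent\underline{Case 2.1}: $u=3$. Then $\Phi\le0.779\,\theta+0.832\,\theta^2+0.976\,\theta^3<0.965$.

\smallskip\noindent\underline{Case 2.2}: $u=2$, and the child $z\in B$ has $|Q(z)|\ge2$. Then $\Phi\le0.832\,\theta+0.976\,\theta^2+\theta^4<0.967$.

\smallskip\noindent\underline{Case 2.3}: $u=2$, the child $z\in B$ has $Q(z)=\{y\}$, and both $Q(w_1)$ and $Q(w_2)$ have at least three elements. The second part of Lemma~\ref{lem:rec} with $w^*=z$, together with~\eqref{eq:c3}, allows us to take
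\[
\Phi\le\theta(i_1+\theta^4\hat p_1)+\theta^2(i_2+\theta^3\hat p_2)+\theta^3
\le0.778\,\theta+0.829\,\theta^2+\theta^3<0.968 .
\]

\noindent\underline{Case 2.4}: $u=2$, the child $z\in B$ has $Q(z)=\{y\}$, and the children in $U$ are $w,w'$ with $|Q(w)|=2$. In $H^{-x}$, the candidates of $z$ are $w'$, $w$ and~$y$. Selecting $w'$ has factor at most~$\theta\rho$. Otherwise we discard $w'$ and apply Branching Rule~\ref{rule:small} with $a=w$ and $a'=y$. In both of its branches, $z$ is deleted, and $w$ is either deleted or left in $B$ with two candidates. By Lemma~\ref{lem:small}(b), each of $z$ and $w$ contributes a factor of at most~$\rho$. Hence
\[
i(x)+o(x)\le\rho^3+\theta\rho+\theta h\rho^2<1.679 .
\]
This completes the induction.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:count}]
For $s\in V$, let $H_s$ be the graph $G-s$ with $A=N(s)$, $U=V\setminus N[s]$ and $B=\emptyset$. A set $X$ is feasible for $H_s$ if and only if $X+s$ is a CDS of~$G$. So every minimal CDS containing $s$ yields a solution of~$H_s$, and $G$ has at most $\sum_s\mu(H_s)\le n(\alpha\beta)^n$ minimal CDS.

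We used finitely many numerical estimates that depend on~$\beta$, and each of them holds strictly. The proof therefore remains valid with $\beta=9/8-\varepsilon$ for a sufficiently small $\varepsilon>0$, which gives $c=\alpha\beta<1.89$.
\qed\end{proof}

\section{Achieving subexponential delay}\label{sec:delay}

Fix an order of $V$ and let $k=\lceil\sqrt n\,\rceil$. We first get rid of the vertices that dominate many new vertices. Starting from $(S,C)=(\emptyset,V)$, apply the following rule as long as possible.

\begin{brarule}\label{rule:cont}
Let $v$ be the first vertex of $C$ with $|N[v]\setminus N[S]|\ge k$. Then branch as follows.
\begin{enumerate}
\item Continue with $(S+v,\,C-v)$.
\item Continue with $(S,\,C-v)$.
\end{enumerate}
\end{brarule}

We call the final pairs $(S,C)$ \emph{containers}. Each has $|S|\le n/k\le k$, and distinct containers have distinct sets~$S$. So there are at most $(n+1)^k$ containers, and they can be listed in polynomial space. Every $D\subseteq V$ satisfies $S\subseteq D\subseteq S\cup C$ for some container.

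Inside a container, the loss of one vertex can always be repaired by a small set.

\begin{lemma}\label{lem:repair}
Let $(S,C)$ be a container, $v\in C$ and $S\subseteq P\subseteq V-v$, and suppose that $P+v$ is a CDS. If $Y$ is inclusion-wise minimal such that $P\cup Y$ is a CDS, then $|Y|\le7k$.
\end{lemma}

\begin{proof}
The set $R=N[v]\setminus N[S]$ has fewer than $k$ vertices and contains every vertex not dominated by~$P$. Each component of $G[P]$ contains a neighbor of~$v$. Either this neighbor lies in~$R$, or it lies in $N[S]$ and the component meets~$S$. So $G[P]$ has at most $2k$ components.

By adding at most $k$ vertices of $Y$ to~$P$, we obtain a dominating set $P'$ with at most $3k$ components. Suppose that $P'$ is disconnected, and take a shortest path in $G[P\cup Y]$ between two of its components. This path has at most two inner vertices, since otherwise the second inner vertex would have a neighbor in $P'$ that gives a shorter such path. Add the inner vertices to $P'$ and repeat. We reach a CDS after using at most $k+6k$ vertices of~$Y$. By minimality, these are all of~$Y$.
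\qed\end{proof}

A \emph{completion} of $(S,C)$ is an inclusion-wise minimal set $Z\subseteq C$ such that $S\cup Z$ is a CDS. We list the completions by the method of~\cite{LLR80}.

\begin{lemma}\label{lem:completions}
The completions of a container can be enumerated with delay $n^{\Oh(k)}$ and polynomial space.
\end{lemma}

\begin{proof}
We may assume that $S\cup C$ is a CDS, as there is no completion otherwise. Let $C=\{v_1,\dots,v_q\}$. Call $Z\subseteq\{v_1,\dots,v_j\}$ \emph{$j$-good} if $S\cup Z\cup\{v_{j+1},\dots,v_q\}$ is a CDS, and let $\mathcal Z_j$ be the family of minimal $j$-good sets. Then $\mathcal Z_0=\{\emptyset\}$, and $\mathcal Z_q$ is the family of completions.

For $Z'\in\mathcal Z_j$ with $j\ge1$, the set $Z'-v_j$ is $(j-1)$-good. Delete vertices from it greedily, in the fixed order, until it lies in $\mathcal Z_{j-1}$, and call the result the \emph{parent} of~$Z'$. This defines a tree with levels $\mathcal Z_0,\dots,\mathcal Z_q$. Every $Z\in\mathcal Z_{j-1}$ is the parent of a member of~$\mathcal Z_j$, namely of $Z$ if $Z$ is $j$-good, and of $Z+v_j$ otherwise. So all leaves are on level~$q$.

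Let $Z$ be the parent of $Z'\in\mathcal Z_j$, and put $P=S\cup Z\cup\{v_{j+1},\dots,v_q\}$. Then $P+v_j$ is a CDS, and $Y=Z'\setminus Z$ is minimal such that $P\cup Y$ is a CDS. By Lemma~\ref{lem:repair}, $|Y|\le7k$. We can thus generate the sets with parent $Z$ by trying all $Y$ of size at most~$7k$, with a polynomial-time test for each. A depth-first traversal of the tree has the claimed delay and space.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:delay}]
For a CDS~$X$, let $\pi(X)$ be the minimal CDS obtained from $X$ by greedy deletion in the fixed order. Let $Z$ be a completion of $(S,C)$. No vertex of $Z$ can be deleted from $S\cup Z$, so $D=\pi(S\cup Z)$ satisfies $D\setminus S=Z$. We say that the container \emph{yields}~$D$. Distinct completions of one container yield distinct sets.

A container yields a given minimal CDS $D$ if and only if $D\setminus S$ is a completion and $\pi(S\cup D)=D$. This can be tested in polynomial time. Every minimal CDS $D$ is yielded by the container with $S\subseteq D\subseteq S\cup C$.

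Consider the algorithm that goes through all containers and their completions, and prints a yielded set unless an earlier container yields it as well. It checks this by listing the containers again. It prints every minimal CDS exactly once and uses polynomial space. Each set is met at most $(n+1)^k$ times, and it is printed when it is first met. Hence there is an explicit bound $t=2^{\Oh(\sqrt n\log n)}$ with the following property: for every $s\ge1$, after $st$ steps the algorithm has printed $s$ sets or has halted.

Geometric amortization~\cite{CS21} turns this into a bound on the delay; we include the short argument. Simulate copies $P_0,\dots,P_{n+1}$ of the algorithm. The \emph{zone} of $P_0$ consists of the steps $1,\dots,t$. For $j\ge1$, the zone of $P_j$ consists of the steps $2^{j-1}t+1,\dots,2^jt$. The zones cover the whole run. A copy is \emph{finished} when it has halted or has completed its zone.

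In one \emph{round}, go through $j=n+1,n,\dots,0$ and advance $P_j$ by $2t$ steps, or until it is finished. As soon as a copy produces a set within its own zone, print that set and start a new round. Stop after a round without output. The delay is $\Oh(nt)$ simulated steps, the space is polynomial, and no set is printed twice.

It remains to show that every copy whose zone meets the run is finished when we stop. This holds for $P_0$ because of the last round. Suppose that it holds for $P_0,\dots,P_{j-1}$, and that the run has more than $2^{j-1}t$ steps. Then these copies have printed at least $2^{j-1}$ sets. In each of the corresponding rounds, $P_j$ was advanced by $2t$ steps or was finished. So $P_j$ is finished as well.
\qed\end{proof}

\section{Conclusions and Open Problems}

We have shown that minimal CDS can be enumerated in polynomial space with the optimal base~$\gamma$, and that $\gamma<1.89$. This also improves the bound of~\cite{AFGLM22} for 2-degenerate graphs. What is left of the input-sensitive problem is purely combinatorial: determine~$\gamma$. We have not done so, and the gap to the lower bound $1.4890$ of~\cite{Abu21,AFGLM22} remains wide. The tightest cases in our analysis are vertices with three children of small rank, and a deeper lookahead there should give some further improvement. By Theorem~\ref{thm:delay}, such an argument would no longer have to be algorithmic.

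On the output-sensitive side, it remains open how far the delay $2^{\Oh(\sqrt n\log n)}$ can be lowered.

\end{document}
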